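\documentclass[11pt,a4paper,abstract=on]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Id}{Id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}

\title{A Short Proof of Convergence of Random Function Iterations
for Stochastic Fixed Point Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

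\begin{abstract}
Hermer, Luke and Sturm proved that a Markov chain generated by i.i.d.\
$\alpha$-firmly nonexpansive mappings of $\Rn$ converges in distribution
from every initial law, provided it has an invariant probability measure.
Their argument rests on the ergodic decomposition of equicontinuous Markov
operators and on a differentiation theorem in the space of ergodic measures.
We give a short proof that uses no ergodic theory. Two copies of the chain
are started one step apart, and an explicit bounded subharmonic function
forces them to merge. The only tools are weak convergence of measures and
the convergence of bounded submartingales. The same argument applies to
mappings that are $\alpha$-firmly nonexpansive only in expectation.
\end{abstract}

{\small\noindent\textbf{2010 Mathematics Subject Classification:}
Primary 60J05, 47H09; Secondary 60G42, 65C40, 65K05.}

\section{Introduction}

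A random function iteration (RFI) generates a sequence
$X_{k+1}=T_{\xi_k}X_k$ by drawing a fresh mapping from a family
$\{T_i\}_{i\in I}$ at every step \cite{DF}. If the mappings share a fixed
point, one can hope for almost sure convergence \cite{HLS19}. If they do
not, the natural target is an invariant measure of the chain. Finding one is
the \emph{stochastic fixed point problem} of Hermer, Luke and Sturm
\cite{HLS20}. Their central convergence theorem \cite[Theorem 2.18]{HLS20}
says that, for $\alpha$-firmly nonexpansive mappings of $\Rn$, the laws of
the iterates converge to a solution of this problem whenever there is one.

A small example shows what a proof has to allow for. Toss a coin at each
step and project onto one of the lines $x_2=1$ and $x_2=-1$ in the plane.
From the starting point $x$, the law of $X_k$ is
$\frac12(\delta_{(x_1,1)}+\delta_{(x_1,-1)})$ for all $k\ge1$. There are
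infinitely many invariant measures, and two trajectories driven by the same
coin remain a distance $|x_1-y_1|$ apart. So neither uniqueness nor
contraction is available. Nonexpansiveness alone is not enough either, since
the iterates of $x\mapsto-x$ oscillate.

The proof in \cite{HLS20} starts from results of Szarek \cite{Szarek} and
Worm \cite{Worm} on equicontinuous Markov operators, and first obtains
convergence on the support of each ergodic measure. To reach other starting
points, it studies the distances between these supports, establishes a
Besicovitch property for the space of ergodic measures, and applies the
differentiation theorem of Preiss \cite{Preiss}. The theorem reappears as
\cite[Theorem 2.9]{HLS22}, in a development arranged along the same lines.
We know of no other proof.

The proof given here has three steps: (i) start two copies of the chain one
step apart and feed them the same mappings; (ii) show that they coincide in
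the limit, which produces an invariant cluster point; (iii) conclude by
Fej\'er monotonicity. The new ingredient is the function
\[
  h(x)=\limsup_{k\to\infty}\Ebb\left[\arctan X_k \mid X_0=x\right]
  \qquad\text{(coordinatewise)}.
\]
It takes the same value on the two copies, yet it separates any two distinct
points whose trajectories are translates of each other.

Several ideas are borrowed. From \cite[Sections 3.5 and 3.7]{HLS20} we take
the proof of tightness by comparison of trajectories, and the observation
that limits of coupled trajectories differ by a constant vector, which
translates their laws. Lemma~\ref{l:inv} is a form of the invariance
principle of LaSalle \cite{LaSalle}, whose stochastic version goes back to
Kushner \cite{Kushner}. Nonexpansiveness of Markov operators in the bounded
Lipschitz metric is familiar from Lasota and Yorke \cite{LY}, and Fej\'er
monotonicity is standard in fixed point theory \cite[Chapter 5]{BC}.
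Everything we need from these sources is proved below.

Section~\ref{s:setting} fixes the setting and ends with the statements.
Sections~\ref{s:inv}--\ref{s:proof} contain the whole proof of the main
result, Theorem~\ref{t:main}. Sections~\ref{s:cesaro} and~\ref{s:exp} derive
two supplements, and Section~\ref{s:examples} gives examples. The rates of
convergence in \cite[Theorem 2.19]{HLS20} rest on a different hypothesis,
metric subregularity, and are not treated here.

\section{RFI and the Stochastic Fixed Point Problem}\label{s:setting}

We write $\norm{\cdot}$ for the Euclidean norm, $\Nbb=\{0,1,\dots\}$,
$\mathscr{P}(\Rn)$ for the Borel probability measures on $\Rn$, and
$\mu f=\int f\,d\mu$. The mappings $T_i:\Rn\to\Rn$ are indexed by an
arbitrary measurable space $I$. The following is in force throughout.

\begin{assumption}
\begin{enumerate}[(a)]
\item The indices $\xi_0,\xi_1,\dots$ are independent copies of an
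  $I$-valued random variable $\xi$, and initial points are independent of
  the sequence $(\xi_k)$.
\item The update function $\Phi(x,i):=T_ix$ is jointly measurable.
\end{enumerate}
\end{assumption}

\subsection{RFI as a Markov chain}

For a deterministic or random initial point $U$, put
\[
  X_0^U:=U,\qquad X_{k+1}^U:=T_{\xi_k}X_k^U .
\]
Thus trajectories from different initial points use the same indices. Each
is a Markov chain with operator $\Pcal f(x):=\Ebb[f(T_\xi x)]$, which acts
on measures by $(\mu\Pcal)f:=\mu(\Pcal f)$. If $U\sim\mu$, then
$X_k^U\sim\mu\Pcal^k$. The set of invariant measures is
$\inv\Pcal:=\{\pi\in\mathscr{P}(\Rn)\mid\pi\Pcal=\pi\}$.

\subsection{Modes of convergence}

Limits and cluster points of measures refer to convergence in distribution.
We use three textbook facts \cite[Chapters 9--11]{Dudley}. A tight sequence
of probability measures has a cluster point. A uniformly bounded
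submartingale converges almost surely. Finally, convergence in distribution
is equivalent to convergence in the Prokhorov--L\'evy metric, and also to
convergence in the bounded Lipschitz metric
\[
  \beta(\mu,\nu):=\sup\left\{|\mu f-\nu f| \;\middle|\;
  \norm{f}_\infty+\Lip f\le1\right\}.
\]

\subsection{Regularity}

\begin{definition}[$\alpha$-firmly nonexpansive mappings]
Let $\alpha\in(0,1)$. A mapping $T:\Rn\to\Rn$ is \emph{$\alpha$-firmly
nonexpansive} ($\alpha$-fne) if, for all $x,y\in\Rn$,
\begin{equation}\label{e:fne}
  \norm{Tx-Ty}^2\le\norm{x-y}^2
  -\tfrac{1-\alpha}{\alpha}\norm{(x-Tx)-(y-Ty)}^2 .
\end{equation}
The update function $\Phi$ is \emph{$\alpha$-fne in expectation} if, for all
$x,y\in\Rn$,
\begin{equation}\label{e:fneE}
  \Ebb\norm{T_\xi x-T_\xi y}^2
  +\tfrac{1-\alpha}{\alpha}\,\Ebb\norm{(x-T_\xi x)-(y-T_\xi y)}^2
  \le\norm{x-y}^2 .
\end{equation}
\end{definition}

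The only consequence of \eqref{e:fne} that we need is
\begin{equation}\label{e:eq}
  \norm{Tx-Ty}\le\norm{x-y},\quad\text{with equality only if }Tx-Ty=x-y .
\end{equation}

\subsection{Main Results}

\begin{thm}[convergence for $\alpha$-fne mappings]\label{t:main}
Suppose that each $T_i$ is $\alpha_i$-fne for some $\alpha_i\in(0,1)$, and
that $\inv\Pcal\ne\emptyset$. Then, for every $\mu\in\mathscr{P}(\Rn)$, the
sequence $(\mu\Pcal^k)$ converges in the Prokhorov--L\'evy metric to an
element of $\inv\Pcal$.
\end{thm}

This is \cite[Theorem 2.18]{HLS20}, without the assumption
$\sup_i\alpha_i<1$ made there. The first supplement is
\cite[Theorem 2.17]{HLS20}, originally deduced from \cite{Worm}. It is not
used in the proof of Theorem~\ref{t:main}.

\begin{thm}[convergence of Ces\`aro averages]\label{t:cesaro}
Suppose that each $T_i$ is nonexpansive and that $\inv\Pcal\ne\emptyset$.
Then, for every $\mu\in\mathscr{P}(\Rn)$, the averages
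$\nu_k:=\frac1k\sum_{j=1}^k\mu\Pcal^j$ converge in the Prokhorov--L\'evy
metric to some $\pi^\mu\in\inv\Pcal$, and
$\pi^\mu=\int\pi^{\delta_x}\,\mu(dx)$.
\end{thm}

The second supplement allows individual mappings to be expansive.

\begin{thm}[convergence under regularity in expectation]\label{t:exp}
If $\Phi$ is $\alpha$-fne in expectation and $\inv\Pcal\ne\emptyset$, then
the conclusion of Theorem~\ref{t:main} holds.
\end{thm}

\section{Background Theory and Proofs}

\subsection{An invariance principle for continuous mappings}\label{s:inv}

\begin{lemma}[invariance principle]\label{l:inv}
Let each $T_i$ be continuous, let $g:\Rn\to\mathbb{R}$ be bounded and
continuous with $g\le\Pcal g$, and let $\nu$ be a cluster point of
$(\mu\Pcal^k)$. Then, for $\nu$-a.e.\ $x$, we have $g(X_k^x)=g(x)$ a.s.\ for
all $k$. Equivalently, $g$ is a.s.\ constant along any RFI with initial law
$\nu$.
\end{lemma}

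\begin{proof}
Fix $m\in\Nbb$. The function $\varphi(x):=\Ebb|g(X_m^x)-g(x)|$ is bounded
and continuous. For $U\sim\mu$, the bounded submartingale $g(X_k^U)$
converges a.s. By the Markov property and dominated convergence,
\[
  (\mu\Pcal^k)\varphi=\Ebb\left|g(X_{k+m}^U)-g(X_k^U)\right|\to0
  \qquad(k\to\infty).
\]
Hence $\nu\varphi=0$.
\end{proof}

\subsection{Nonexpansive mappings}\label{s:ne}

In this subsection each $T_i$ is nonexpansive and $\inv\Pcal\ne\emptyset$.

\begin{lemma}[nonexpansiveness and tightness]\label{l:tight}
Let $\mu,\nu\in\mathscr{P}(\Rn)$.
\begin{enumerate}[(i)]
\item For bounded Lipschitz $f$ we have
  $\norm{\Pcal f}_\infty\le\norm{f}_\infty$ and $\Lip\Pcal f\le\Lip f$.
  Consequently $\beta(\mu\Pcal,\nu\Pcal)\le\beta(\mu,\nu)$.
\item The sequence $(\mu\Pcal^k)$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) follows from
$|\Pcal f(x)-\Pcal f(y)|\le(\Lip f)\,\Ebb\norm{T_\xi x-T_\xi y}$.
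For (ii), take $U\sim\mu$ and $V\sim\pi\in\inv\Pcal$. Then
$\|X_k^U\|\le\|X_k^V\|+\|U-V\|$, and the law of each term on the right does
not depend on $k$.
\end{proof}

Call a pair $(x,y)$ \emph{rigid} if $X_k^x-X_k^y=x-y$ a.s.\ for all $k$.
Define $h=(h_1,\dots,h_n)$ by
\[
  h_j(x):=\limsup_{k\to\infty}\Pcal^kf_j(x),\qquad f_j(x):=\arctan x_j .
\]

\begin{lemma}[separation of rigid pairs]\label{l:h}
Each $h_j$ is bounded and continuous, and $h_j\le\Pcal h_j$. If $(x,y)$ is
rigid and $h(x)=h(y)$, then $x=y$.
\end{lemma}

\begin{proof}
The functions $\Pcal^kf_j$ are uniformly bounded and $1$-Lipschitz by
Lemma~\ref{l:tight}(i), so $h_j$ is bounded and $1$-Lipschitz. Fatou's lemma
gives $h_j=\limsup_k\Pcal(\Pcal^kf_j)\le\Pcal h_j$.

Let $(x,y)$ be rigid with $x\ne y$. After exchanging $x$ and $y$ if
necessary, $t:=x_j-y_j>0$ for some $j$. The function
$w(s):=\arctan(s+t)-\arctan s$ is positive and continuous. By
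Lemma~\ref{l:tight}(ii) there is an $r$ with
$\Pbb(\|X_k^y\|\le r)\ge\frac12$ for all $k$. Rigidity now gives
\[
  \Pcal^kf_j(x)-\Pcal^kf_j(y)=\Ebb\left[w\big((X_k^y)_j\big)\right]
  \ge\tfrac12\min_{|s|\le r}w(s)>0\qquad\forall k\in\Nbb .
\]
The lower bound does not depend on $k$, so $h_j(x)>h_j(y)$.
\end{proof}

\subsection{Convergence for \texorpdfstring{$\alpha$}{alpha}-firmly
nonexpansive mappings}\label{s:proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:main}}]
\emph{Step 1: two copies, one step apart.}
By Lemma~\ref{l:tight}(ii), $(\mu\Pcal^k)$ has a cluster point $\nu$. Take
$U\sim\nu$ and an extra index $\eta$ distributed as $\xi$, with $U$, $\eta$
and $(\xi_k)$ independent, and put $V:=T_\eta U$. Both
\[
  (U,X_1^U,X_2^U,\dots)\qquad\text{and}\qquad(U,V,X_1^V,X_2^V,\dots)
\]
are RFIs with initial law $\nu$. Lemma~\ref{l:inv}, applied to each $h_j$,
therefore yields
\begin{equation}\label{e:same}
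  h(X_k^U)=h(U)=h(X_k^V)\quad\text{a.s.}\qquad\forall k\in\Nbb .
\end{equation}

\emph{Step 2: the copies merge.}
The law $\gamma_k$ of $(X_k^U,X_k^V)$ has marginals $\nu\Pcal^k$ and
$(\nu\Pcal^k)\Pcal$. So $(\gamma_k)$ is tight and has a cluster point
$\gamma$. The first marginal $\lambda$ of $\gamma$ is a cluster point of
$(\nu\Pcal^k)$, and the second marginal is $\lambda\Pcal$ by
Lemma~\ref{l:tight}(i). By \eqref{e:same} and the continuity of $h$, we have
$h(x)=h(y)$ for $\gamma$-a.e.\ $(x,y)$.

The pairs $(X_k^U,X_k^V)$ form an RFI on $\mathbb{R}^{2n}$ for the mappings
$(x,y)\mapsto(T_ix,T_iy)$, none of which decreases
$g(x,y):=-\arctan\norm{x-y}$. Apply Lemma~\ref{l:inv} to this RFI and this
$g$. For $\gamma$-a.e.\ $(x,y)$ we obtain
\[
  \norm{X_k^x-X_k^y}=\norm{x-y}\quad\text{a.s.}\qquad\forall k\in\Nbb ,
\]
so $(x,y)$ is rigid by \eqref{e:eq}. Lemma~\ref{l:h} now shows that $x=y$
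for $\gamma$-a.e.\ $(x,y)$. The two marginals of $\gamma$ therefore agree:
$\lambda=\lambda\Pcal$.

\emph{Step 3: convergence.}
Since $\lambda$ is invariant, Lemma~\ref{l:tight}(i) gives, for all
$l\ge m+k$,
\[
  \beta(\mu\Pcal^l,\lambda)\le\beta(\mu\Pcal^{m+k},\lambda)
  \le\beta(\mu\Pcal^m,\nu)+\beta(\nu\Pcal^k,\lambda).
\]
By the choice of $\nu$ and $\lambda$, suitable $m$ and $k$ make the right
side as small as we please. Hence $\mu\Pcal^l\to\lambda\in\inv\Pcal$.
\end{proof}

\subsection{Convergence of Ces\`aro averages}\label{s:cesaro}

Once Lemma~\ref{l:tight} is known, the classical mean ergodic argument
\cite{YK} suffices.

\begin{proof}[\textbf{Proof of Theorem~\ref{t:cesaro}}]
Put $A_k:=\frac1k\sum_{j=1}^k\Pcal^j$, so that $\nu_k=\mu A_k$. By
Lemma~\ref{l:tight}, each $A_k$ is nonexpansive for $\beta$, and $(\nu_k)$
has a cluster point $\pi$. Telescoping gives
$\beta(\nu_m\Pcal^j,\nu_m)\le2j/m$. The case $j=1$ shows that
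$\pi\Pcal=\pi$, and averaging over $1\le j\le k$ shows that
$\beta(\nu_mA_k,\nu_m)\le2k/m$. Since $\nu_mA_k=\nu_kA_m$ and $\pi=\pi A_m$,
\[
  \beta(\nu_m,\pi)\le\frac{2k}{m}+\beta(\nu_kA_m,\pi A_m)
  \le\frac{2k}{m}+\beta(\nu_k,\pi).
\]
Thus $\limsup_m\beta(\nu_m,\pi)\le\inf_k\beta(\nu_k,\pi)=0$. The formula for
$\pi^\mu:=\pi$ follows by dominated convergence in
$\nu_kf=\int(\delta_xA_k)f\,\mu(dx)$, for bounded continuous $f$.
\end{proof}

\subsection{Regularity in expectation}\label{s:exp}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:exp}}]
For $x,y\in\Rn$ put $D_k:=X_k^x-X_k^y$. Conditioning on
$\xi_0,\dots,\xi_{k-1}$ and using \eqref{e:fneE} gives
\begin{equation}\label{e:D}
  \Ebb\norm{D_{k+1}}^2+\tfrac{1-\alpha}{\alpha}\,\Ebb\norm{D_{k+1}-D_k}^2
  \le\Ebb\norm{D_k}^2 .
\end{equation}
In particular, $\Ebb\norm{D_k}\le\norm{x-y}$. In
Sections~\ref{s:inv}--\ref{s:proof}, the regularity of the individual
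mappings was used in four ways, and each has a substitute.
\begin{enumerate}[(a)]
\item The bound on $\Ebb\norm{D_k}$ gives Lemma~\ref{l:tight}(i). It also
  makes $x\mapsto X_m^x$ continuous in probability. So the function
  $\varphi$ in Lemma~\ref{l:inv} is continuous, both for the chain and for
  the chain of pairs.
\item In Lemma~\ref{l:tight}(ii), Markov's inequality conditional on $(U,V)$
  gives $\Pbb(\|X_k^U-X_k^V\|>r)\le\Ebb\min\{1,\|U-V\|/r\}$. This tends to
  $0$ as $r\to\infty$, uniformly in $k$. Since $X_k^V\sim\pi$, tightness
  follows.
\item In Step 2, $\Ebb[g(T_\xi x,T_\xi y)]\ge g(x,y)$ by Jensen's
  inequality, because $\arctan$ is increasing and concave on $[0,\infty)$.
\item Also in Step 2, if $\norm{D_k}=\norm{x-y}$ a.s.\ for all $k$, then
  \eqref{e:D} forces $D_{k+1}=D_k$ a.s. So $(x,y)$ is rigid.
\end{enumerate}
The rest of the proof is unchanged.
\end{proof}

\section{Examples: Inconsistent Feasibility and Block Updates}
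\label{s:examples}

\subsection{Inconsistent feasibility}

Projectors onto nonempty closed convex sets are $\frac12$-fne, so
Theorem~\ref{t:main} covers random projections whenever an invariant measure
exists. For the two lines of the introduction, $h(x)=(\arctan x_1,0)$, and
$(x,y)$ is rigid exactly when $x_2=y_2$. Thus $h$ records the coordinate
that the iteration never forgets.

By contrast, for the single mapping $x\mapsto-x$ on $\mathbb{R}$ we get
$h(x)=|\arctan x|$. For $x\ne0$, the points $x$ and $-x$ keep their distance
and have the same value of $h$, but the pair is not rigid. The only step of
the proof that fails is the equality case in \eqref{e:eq}.

\subsection{Random block updates}

Let $\{S_j\}$ be a jointly measurable family of $\alpha$-fne mappings, and
let $\Pi_1,\dots,\Pi_m$ be the projectors onto coordinate blocks that
partition the coordinates of $\Rn$. Put
$T_{(j,b)}:=\Id+\Pi_b(S_j-\Id)$, where $j$ is random and the block $b$ is
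uniform and independent of $j$. The following computation is standard for
such methods; compare \cite{CP,Luke}. With $u:=x-y$ and
$v:=(S_jx-x)-(S_jy-y)$, inequality \eqref{e:fne} for $S_j$ gives
\[
  \frac1m\sum_{b=1}^m\norm{u+\Pi_bv}^2
  =\norm{u}^2+\frac{2\langle u,v\rangle+\norm{v}^2}{m}
  \le\norm{u}^2-\frac{1-\alpha}{\alpha}\cdot\frac1m\sum_{b=1}^m\norm{\Pi_bv}^2 .
\]
Taking the expectation over $j$ yields \eqref{e:fneE}. By
Theorem~\ref{t:exp}, the iteration converges in distribution whenever it has
an invariant measure. Theorem~\ref{t:main} would not suffice here. If $S_j$
projects onto the diagonal of $\mathbb{R}^2$, then updating the first
coordinate fixes $0$ and sends $(0,1)$ to $(\frac12,1)$, so this update is
not nonexpansive.

\end{document}
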